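\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\title{The basic 2-representations of the alternating 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{abstract}
For large $n$, we determine the smallest faithful 2-representations of the alternating 2-group $\mathscr A_n$. These are the categorical counterparts of Schur's basic spin representations, and they turn out to be governed by a sporadic group. For $n=24k$ there are eight of them, all induced from the wreath product $M_{23}\wr S_k$. The underlying result is that $M_{23}\wr S_k$ is the unique largest permutation group of degree $24k$ on which the string class vanishes.
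\end{abstract}
\maketitle

\section{Introduction}
A {\em 2-group} is a monoidal groupoid whose objects are invertible up to isomorphism. The {\em alternating 2-groups} $\mathscr A_n$ of Epa and Ganter \cite{EG} sit at the top of a tower
$$
S_n\,\longleftarrow\,A_n\,\longleftarrow\,\wt A_n\,\longleftarrow\,\mathscr A_n,
$$
whose three steps correspond to the stable stems
$$
\pi_1(\bbS^0)\cong\bbZ/2,\qquad \pi_2(\bbS^0)\cong\bbZ/2,\qquad \pi_3(\bbS^0)\cong\bbZ/24.
$$
Following Kapranov \cite{Kap}, one regards each step as a sign rule, one categorical level above the previous one. The first step gives the sign character. The second gives Schur's basic spin representations \cite{Schur}. These have dimension $2^{\lfloor n/2\rfloor-1}$, and for large $n$ they are the smallest faithful representations of $\wt A_n$. In this paper we find the objects that belong to the third step.

The extension $\mathscr A_n$ is described by the {\em string class}
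$$
\omega_n\,\in\,H^4(\wt A_n;\bbZ)\,\cong\,H^3(\wt A_n;U(1)),
$$
the class $\frac{p_1}2$ of the permutation representation. We call a subgroup $H\leq A_n$ {\em anomaly free} if $\omega_n$ vanishes on its preimage in $\wt A_n$. Small 2-representations come from large anomaly free subgroups, so the problem is to find the latter.

Let the Mathieu group $M_{23}$ act on $24$ points, fixing one of them, and put
$$
\mu\,=\,|M_{23}|\,=\,10\,200\,960,\qquad W_k\,=\,M_{23}\wr S_k\,\leq\,S_{24k}.
$$

\begin{Thm}\label{thm:main}
There is a constant $c\geq3$ with the following properties. Let $n=24k+e$ with $k\geq1$ and $0\leq e\leq23$.
\begin{enumerate}
\item If $H_0\leq A_e$ is anomaly free, then so is $W_k\times H_0\leq A_n$.
\item If $H\leq A_n$ is anomaly free and $|H|>c\,(k-1)!\,\mu^k$, then, after conjugation in $S_n$,
$$
M_{23}\wr A_k\,\leq\,H\,\leq\,W_k\times A_e.
$$
\item For $k>c$, the anomaly free subgroups of $A_n$ of largest order are precisely the $S_n$-conjugates of the groups $W_k\times H_0$, where $H_0$ is an anomaly free subgroup of $A_e$ of largest order.
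\end{enumerate}
For $n=23$ and $n=24$, the anomaly free subgroups of largest order are the conjugates of $M_{23}$.
\end{Thm}

By a {\em string 2-representation} of $\wt A_n$ we mean a non-zero finite semisimple $\bbC$-linear category with a projective action of $\wt A_n$ with 3-cocycle $\omega_n$. Equivalently, this is an action of $\mathscr A_n$ in which the center $\pi_3(\bbS^0)$ acts through the $e$-invariant. Its {\em dimension} is the number of isomorphism classes of simple objects.

\begin{Thm}\label{thm:basic}
Let $n=24k$ with $k>c$. The least dimension of a string 2-representation of $\wt A_n$ is
$$
d_n\,=\,\frac{n!}{2\cdot k!\cdot|M_{23}|^k}.
$$
Up to equivalence, exactly eight string 2-representations have this dimension, and they are induced from preimages of conjugates of $M_{23}\wr S_k$. Every irreducible string 2-representation of dimension less than $\frac kc\,d_n$ is induced from a subgroup whose image in $A_n$ is conjugate in $S_n$ to $M_{23}\wr S_k$ or to $M_{23}\wr A_k$.
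\end{Thm}

The same holds for every other faithful character of the center. For general large $n$, Theorem \ref{thm:main} gives the least dimension as $n!/(2\,k!\,\mu^k|H_0|)$.

Epa and Ganter suggested a connection between the alternating 2-groups and Mathieu moonshine, on the grounds that a $K3$ surface is a null-bordism of $24$ framed three-spheres. The theorems above give a connection in which no Mathieu group is part of the input. The question involves only the symmetric groups and the stable 3-stem. The answer is the group that contains all finite symplectic automorphism groups of $K3$ surfaces \cite{Mukai}.

\subsection{Earlier work}
The model for Theorem \ref{thm:basic} is the work on small spin representations by Schur, Wagner \cite{Wagner}, and Kleshchev and Tiep \cite{KT}. The description of 2-representations by subgroups is due to Ostrik \cite{Ostrik}, see also \cite{GU,Natale}. Johnson-Freyd and Treumann \cite{JFT} identified the cocycle of Mathieu moonshine, up to sign, with the string class of $M_{24}$. The vanishing of the low-degree homology of $M_{23}$, on which part (1) of Theorem \ref{thm:main} rests, is due to Milgram \cite{Milgram}. On cyclic groups, our condition is Vafa's level matching \cite{Vafa}, which has been applied to permutation orbifolds in \cite{AKL}. Our tools from permutation group theory are standard. What is new is the upper bound on all anomaly free groups, and with it the characterization of $M_{23}$.

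The constant $c$ produced by our proof is very large. We do not know whether $W_k$ is the largest anomaly free group of degree $24k$ in the range $2\leq k\leq c$.

\section{Anomalies and 2-representations}
Write $\lambda=\frac{p_1}2$ for the generator of $H^4(BSpin;\bbZ)$. It is invariant under the automorphisms of $Spin(n)$ induced by $O(n)$, and it has the following standard properties.
\begin{enumerate}
\item[(S1)] Along $Spin(a)\times Spin(b)\to Spin(a+b)$, the class $\lambda$ pulls back to the sum of the classes of the two factors.
\item[(S2)] A sum of real plane representations of $U(1)$ with weights $a_j$ lifts to $Spin$ if and only if $\sum a_j$ is even. In this case $\lambda=\frac12\left(\sum a_j^2\right)u^2$, where $u$ generates $H^2(BU(1);\bbZ)$.
\item[(S3)] On $SU(m)$, we have $\lambda=-c_2$.
\end{enumerate}
We form $\wt A_n$ as the preimage of $A_n$ in the stable group $Spin$, and $\omega_n$ is the restriction of $\lambda$. So, being anomaly free is unaffected by renumbering the points or adding fixed points, and it passes to subgroups.

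\begin{Def}
A permutation group $W\leq A_a$ is {\em string} if its permutation representation has a lift $\sigma:W\to Spin(a)$ with $\sigma^*\lambda=0$.
\end{Def}

\begin{Lem}\label{lem:product}
Let $W\leq A_a$ be string, and let $J\leq W\times A_e$ have image $J_0$ in $A_e$. If $J_0$ is anomaly free, then so is $J$. If $J\to J_0$ is bijective, the converse holds as well. In particular, $W$ is anomaly free.
\end{Lem}
\begin{proof}
The map $(w,y)\mapsto\sigma(w)y$ identifies $W\times\wt A_e$ with the preimage of $W\times A_e$. By (S1), the class $\omega_{a+e}$ becomes the pull-back of $\omega_e$. This proves the first two claims. For the third, we need that the trivial group is anomaly free. Its preimage $\{\pm1\}$ lies in the circle $Spin(2)$. There $\lambda=2u^2$ by (S2), and this vanishes on $\{\pm1\}$.
\end{proof}

\begin{Prop}\label{prop:W}
The group $W_k$ is string.
\end{Prop}
\begin{proof}
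By \cite{Milgram}, we have $H_i(M_{23};\bbZ)=0$ for $1\leq i\leq3$. The same is then true of $M_{23}^k$, so the projection $W_k\to S_k$ and its section are isomorphisms on integral homology in degrees at most $3$. As the groups are finite, restriction to $S_k$ is an isomorphism on $H^1(-;\bbZ/2)$, $H^2(-;\bbZ/2)$ and $H^4(-;\bbZ)$. It therefore suffices to show that $w_1$, $w_2$ and $\lambda$ vanish on $S_k$.

Let $V$ be the complex permutation representation of $S_k$. On $S_k$, our representation is the real representation underlying $V^{\oplus12}$, and this has trivial determinant. So it lifts to $Spin$, and by (S3)
$$
-\lambda\,=\,c_2(V^{\oplus12})\,=\,12\,c_2(V)+66\,c_1(V)^2.
$$
The second term vanishes because $2c_1(V)=0$. The first vanishes because $H_3(S_k;\bbZ)$ has exponent dividing $12$ for all $k$, see \cite[Table 1]{Boyd}.
\end{proof}

Together, Lemma \ref{lem:product} and Proposition \ref{prop:W} prove Theorem \ref{thm:main} (1). The passage from subgroups to 2-representations is provided by the following result.

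\begin{Thm}[\cite{Ostrik,Natale}]\label{thm:Ostrik}
Let $\omega$ be a $U(1)$-valued 3-cocycle on a finite group $G$. Every projective 2-representation with cocycle $\omega$ is a sum of irreducible ones. These are classified by $G$-conjugacy classes of pairs $(J,\psi)$, where $J\leq G$ and $\psi$ is a trivialization of $\omega|_J$, taken up to coboundaries. The 2-representation induced from $(J,\psi)$ has dimension $[G:J]$.
\end{Thm}

Here $J$ is the stabilizer of a simple object. If $\omega|_J$ is trivial, the choices of $\psi$ form a torsor under $H^2(J;U(1))$. If $J$ is its own normalizer, then different choices give inequivalent 2-representations, since only one simple object has stabilizer $J$.

\section{The cyclic and quaternion groups}
All the cohomological input for our upper bounds comes from cyclic subgroups and from the quaternion group of order eight.

\begin{Def}
For a permutation $g$ with cycles of lengths $\ell_1,\dots,\ell_s$, let
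$$
h(g)\,=\,\frac1{24}\sum_{i=1}^s\left(\ell_i-\frac1{\ell_i}\right).
$$
If $g$ has order $q$, we call it {\em level matched} when $q\,h(g)\in\bbZ$. A permutation group is level matched if all its elements are.
\end{Def}

\begin{Lem}\label{lem:level}
Anomaly free groups are level matched.
\end{Lem}
\begin{proof}
Let $g$ be an element of order $q$ of an anomaly free group. Since $g$ is even, we may add a fixed point if necessary and write the permutation representation as a sum of planes, on which $g$ rotates by angles $2\pi a_j/q$ with $0\leq a_j<q$. Summing $\frac14\theta(1-\theta)$ over the eigenvalues $e^{2\pi i\theta}$ of $g$, with $0\leq\theta<1$, first cycle by cycle and then plane by plane, we find
$$
q\,h(g)\,=\,\sum_j\frac{a_j(q-a_j)}{2q}.
$$
The representation of $U(1)$ with weights $2a_j$ lifts to $Spin$, and the lift maps the roots of unity of order dividing $2q$ into the preimage of $\langle g\rangle$. By (S2), we have $2\sum a_j^2\equiv0$ modulo $2q$. So $q$ divides $\sum a_j^2$.

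If $q$ is odd, each $a_j(q-a_j)$ is even, and the claim follows. If $q$ is even, then $\sum a_j$ is even. Hence the representation with weights $a_j$ already lifts, and (S2) gives $\frac12\sum a_j^2\equiv0$ modulo $q$. Both terms of
$$
q\,h(g)\,=\,\frac12\sum a_j-\frac1{2q}\sum a_j^2
$$
are then integers.
\end{proof}

\begin{Lem}\label{lem:shapes}
In a level matched subgroup of $S_{24}$, the non-trivial elements of 2-power order have cycle shapes
$$
1^8\,2^8,\qquad 1^4\,2^2\,4^4,\qquad 1^2\,2\cdot4\cdot8^2,
$$
and those of 3-power order have cycle shapes $1^{15}\,3^3$ and $1^6\,3^6$.
\end{Lem}
\begin{proof}
Cycles of length $2$, $4$, $8$, $3$ and $9$ contribute
$$
\tfrac1{16},\qquad\tfrac5{32},\qquad\tfrac{21}{64},\qquad\tfrac19,\qquad\tfrac{10}{27}
$$
to $h$. An involution with $t$ transpositions has $2h=t/8$, so $t=8$. An element of order $4$ therefore has four 4-cycles and $v\leq4$ transpositions. Now $4h=\frac52+\frac v4$ forces $v=2$. An element of order $8$ then has two 8-cycles, one 4-cycle and $v\leq2$ transpositions, and $8h=\frac{13}2+\frac v2$ forces $v=1$. Such an element is not a square, because it has a single 4-cycle. So there are no elements of order $16$.

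An element of order $3$ with $t$ three-cycles has $3h=t/3$, so $t$ is $3$ or $6$. An element of order $9$ with $t$ nine-cycles has $9h\equiv10t/3$ modulo $\bbZ$. This would need $t\geq3$, hence $27$ points.
\end{proof}

\begin{Lem}\label{lem:24}
Let $r\geq8$, and let $A_r$ act on $b$ copies of $\{1,\dots,r\}$. If this permutation group is anomaly free, then $24$ divides $b$.
\end{Lem}
\begin{proof}
A 3-cycle acts with $3h=b/3$, so $3$ divides $b$ by Lemma \ref{lem:level}. Next, embed the quaternion group $Q_8\subset SU(2)$ in $A_8$ by its regular action. The real regular representation is the restriction of the representation
$$
\bbR\oplus\mathfrak{su}(2)\oplus\bbH
$$
of $SU(2)$. Its non-zero weights are $2,1,1$, so by (S2) its class $\lambda$ is three times a generator of $H^4(BSU(2);\bbZ)$. Since $Q_8$ acts freely on $\bbS^3$, the Gysin sequence shows that this generator restricts to a generator of $H^4(Q_8;\bbZ)\cong\bbZ/8$. Hence $8$ divides $3b$.
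\end{proof}

\section{Twenty-four points}
The goal of this section is to single out $M_{23}$ by level matching alone.

\begin{Prop}\label{prop:local}
A level matched subgroup $N\leq S_{24}$ is either conjugate to $M_{23}$ or has order less than $\mu$.
\end{Prop}

By Lemma \ref{lem:level} and Proposition \ref{prop:W}, this implies the last statement of Theorem \ref{thm:main}.

For a finite group $X$, let $|X|'$ be the largest divisor of $|X|$ that is prime to $6$, and let $O(X)$ be the largest normal subgroup of order prime to $6$. Since $O(X)$ is characteristic, the condition $O(X)=1$ passes to normal subgroups. We will use that groups of odd order are solvable.

\begin{Lem}\label{lem:sylow}
Let $N\leq S_{24}$ be level matched.
\begin{enumerate}
\item We have $|N|\leq2^7\cdot3^4\cdot|N|'$.
\item If $X\leq N$ moves at most $15$ points and $O(X)=1$, then $|X|$ divides $9$.
\end{enumerate}
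\end{Lem}
\begin{proof}
We use Blichfeldt's argument \cite{Blichfeldt}. Suppose that the permutation character $\chi$ of $P\leq S_{24}$ takes the values $f_1,\dots,f_s$ away from the identity. Then $\prod(\chi-f_i)$ is a virtual character supported at the identity, so $|P|$ divides $\prod(24-f_i)$. By Lemma \ref{lem:shapes}, the order of a Sylow 2-subgroup of $N$ divides $16\cdot20\cdot22$, and that of a Sylow 3-subgroup divides $9\cdot18$. This gives (1).

In (2), the group $X$ has no involutions, so it is solvable. The same argument shows that its Sylow 3-subgroups have order dividing $9$. Its Fitting subgroup is thus a 3-group of order at most $9$, and it contains its centralizer in $X$. Such a group has no automorphisms of prime order at least $5$. So $X$ is a 3-group.
\end{proof}

We also need the list of primitive groups of small degree \cite[Appendix B]{DM}. For a primitive group $\Pi$ of degree $d$ not containing $A_d$, it gives the following maxima of $|\Pi|'$.
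$$
\begin{array}{c|cccccccccccccc}
d&9&10&11&12&13&14&15&16&17&18&19&20&21&22\\\hline
|\Pi|'&7&5&55&55&13&91&35&35&85&17&19&95&35&385
\end{array}
$$
In degrees $23$ and $24$, such a group is a subgroup of $AGL_1(23)$ or one of $M_{23}$, $PSL_2(23)$, $PGL_2(23)$ and $M_{24}$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $F$ be the Fitting subgroup of $O(N)$, let $\Lambda$ be the set of points moved by $F$, and put $s=|\Lambda|$. Let $X\trianglelefteq N$ be the pointwise stabilizer of $\Lambda$. The Fitting subgroup of $O(X)$ lies in $F$ and fixes $\Lambda$ pointwise, so it is trivial. Hence $O(X)=1$.

The orbits of $F$ in $\Lambda$ have length prime to $6$ and at most $24$, hence prime length $p\geq5$. On each of them $F$ induces a cyclic group, and the stabilizer of the orbit acts through $AGL_1(p)$. If there are $j_p$ orbits of length $p$, then
$$
|N/X|\,\leq\,\prod_p\left(p(p-1)\right)^{j_p}j_p!\,,\qquad\sum_p p\,j_p\,=\,s.
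$$
The product is at most $48\,000$ for $s\leq15$, the maximum being at $j_5=3$. It is at most $3\,840\,000$ for $s\leq24$, the maximum being at $j_5=4$. By Lemmas \ref{lem:sylow} and \ref{lem:shapes}, we have $|X|\leq9$ for $s\geq9$, and $X=1$ for $s\geq16$. So $|N|<\mu$ whenever $s\geq9$. From now on, we assume
$$
s\in\{0,5,7\},\qquad\text{so that}\qquad|N|'\leq7\,|X|'.
$$

On each orbit of $X$, choose an unrefinable chain of block systems, from the points up to the whole orbit. Since $5^2>24$, at most one step of the chain merges $d\geq5$ blocks into one. If there is such a step, we call the blocks it produces {\em large}, of {\em degree} $d$. An orbit contains at most four large blocks. A large block $\Delta$ consists of $d$ parts of at most four points each, and its stabilizer induces a primitive group $\Pi$ on these parts.

Let $K\trianglelefteq X$ be the subgroup stabilizing every large block, and write $K^\Delta$ for the group it induces on $\Delta$. Then $|K|'=|X|'$, and $|K^\Delta|'$ divides $|\Pi|'$. On an orbit without large blocks, $X$ induces a $\{2,3\}$-group. Together with Lemma \ref{lem:sylow} (2), this gives the following.
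\begin{itemize}
\item[$(*)$] Let $Y$ be the pointwise stabilizer in $K$ of a union $U$ of large blocks. If $s+|U|\geq9$, or if $U$ contains all large blocks, then $|Y|'=1$.
\end{itemize}

Suppose first that some large block $\Delta$ has degree $d\geq9$. Then $\Pi$ does not contain $A_d$, because $N$ has no elements of order $9$. By $(*)$, we have $|X|'\leq|\Pi|'$. For $d\leq19$ the table gives $|N|'\leq7\cdot91=637$. For $20\leq d\leq22$ we have $s=0$ and $|N|'\leq385$. For $d\geq23$, the group $N$ itself is primitive of degree $d$. It is not $M_{24}$, which has involutions without fixed points. So it is $M_{23}$ or has order at most $|PGL_2(23)|=12\,144$.

Suppose now that all large blocks have degree at most $8$. Then each $|K^\Delta|'$ divides $35$. If $(*)$ applies to a union of at most one large block, we get $|N|'\leq7\cdot35$. Otherwise $s=0$, and there are two large blocks $\Delta_1$ and $\Delta_2$, each with at most $8$ points. Let $Y$ be the pointwise stabilizer of $\Delta_1$ in $K$. By $(*)$, applied to $\Delta_1\cup\Delta_2$,
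$$
|N|'\,=\,|K^{\Delta_1}|'\cdot|Y^{\Delta_2}|'.
$$
Assume that both factors equal $35$. Then both blocks have at least $7$ points, and $Y^{\Delta_2}$ contains $A_7$. So $Y$ has an element of 2-power order that acts on $\Delta_2$ as a double transposition. The involution among its powers fixes at least $7+3$ points, contradicting Lemma \ref{lem:shapes}. Hence $|N|'\leq7\cdot35$ in this case too.

In all the cases not yet settled, Lemma \ref{lem:sylow} (1) now gives
$$
|N|\,\leq\,2^7\cdot3^4\cdot637\,=\,6\,604\,416\,<\,\mu.\qedhere
$$
\end{proof}

\section{Large anomaly free groups}
Throughout this section, $H$ is an anomaly free permutation group on a set $\Omega$ of $n$ points. We locate the large alternating sections of $H$, show that each occupies a multiple of $24$ copies of its natural action, and then count.

\subsection{Strips}
On each orbit of $H$ with at least $96$ points, choose a block system that is maximal among those whose blocks have fewer than $96$ points. Call its blocks {\em small cells}. Then choose a block system that is minimal among the strictly coarser ones, and call its blocks {\em big cells}. An orbit with fewer than $96$ points counts as a single small cell, contained in no big cell.

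The small cells partition $\Omega$, and every big cell has at least $96$ points. The stabilizer of a big cell acts primitively on the $r$ small cells inside it. We call the big cell {\em giant} if $r\geq200$ and this primitive group contains $A_r$. By the theorem of Praeger and Saxl \cite{PS}, a primitive group of degree $r$ not containing $A_r$ has order less than $4^r$. So for a big cell that is not giant, the primitive group has order at most $200^r$.

We define normal subgroups $K_2\leq K_1$ of $H$. The group $K_2$ consists of the elements that stabilize every small cell. Its order has only prime factors below $96$. The group $K_1$ consists of the elements that stabilize every big cell, and also every small cell outside the giant cells. Then $K_1/K_2$ embeds in a product of symmetric groups, one for each giant cell. Let $L$ be its intersection with the product of the alternating groups.

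Since $L$ is normal in $H/K_2$, each of its projections is trivial or the full alternating group. By Scott's lemma on subdirect products of simple groups \cite[p.~328]{Scott},
$$
L\,=\,\prod_iL_i,\qquad L_i\,\cong\,A_{r_i},\qquad r_i\geq200.
$$
Here the $L_i$ act on disjoint sets of giant cells, and $L_i$ maps isomorphically onto the alternating group of each cell in its set. We call the union $\Omega_i$ of these cells a {\em strip}.

All automorphisms of $A_{r_i}$ come from $S_{r_i}$. So, grouping together the small cells of $\Omega_i$ that have the same stabilizer in $L_i$, we partition $\Omega_i$ into $r_i$ {\em columns}. Each column contains one small cell from each giant cell of the strip, and $L_i$ permutes the columns in the natural way. The columns of $\Omega_i$ have a common size $b_i$, the {\em height} of the strip. As $H$ permutes the simple factors of $L$, it permutes the strips and their columns.

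\begin{Lem}\label{lem:diagonal}
A strip of height $b$ with $r$ columns can be identified with $\{1,\dots,b\}\times\{1,\dots,r\}$, the second coordinate numbering the columns, so that $H$ contains the group $A_r$ acting on the second coordinate and fixing all points outside the strip. In particular, $24$ divides $b$.
\end{Lem}
\begin{proof}
Call $g\in H$ a {\em pure $q$-cycle} if it permutes $q$ columns of the strip cyclically, fixes every other point of $\Omega$, and satisfies $g^q=1$.

Lift a 97-cycle in $L_i$ to an element $g\in K_1$ whose order is a power of the prime $97$. Then $g^{97}\in K_2$, so $g^{97}=1$. Outside the $97$ columns that it moves, $g$ stabilizes every small cell. These cells have fewer than $96$ points, so $g$ fixes them pointwise. Hence $g$ is a pure 97-cycle.

A system of {\em sheets} on a set of columns is a partition of their union into $b$ sets, each meeting each of these columns once. An element that is supported on these columns, permutes them and preserves every sheet is determined by its action on the columns.

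Two pure cycles with exactly one column in common preserve a system of sheets. Indeed, for each point of the common column, take the union of its two orbits. The commutator of two cycles with exactly one common point is a 3-cycle. Since $r\geq193$, we obtain a pure 3-cycle as the commutator of two pure 97-cycles. Conjugating by lifts of elements of $L_i$, we find that every 3-cycle of columns is induced by a pure 3-cycle.

Two pure 3-cycles with one common column generate a group $A_5$ that preserves sheets on five columns. Suppose that, for some $5\leq j<r$, we have a group $A_j\leq H$ that is supported on the columns $1,\dots,j$ and preserves sheets there. Let $\sigma\in A_j$ be the cycle $(1\,3\,4)$, and let $g$ be a pure 3-cycle on the columns $1,2,j+1$ that takes column $1$ to column $j+1$. Then $g\sigma g^{-1}$ is a pure 3-cycle on the columns $j+1,3,4$, and it agrees with $\sigma$ as a map from column $3$ to column $4$. So the sheets extend to column $j+1$ in such a way that $g\sigma g^{-1}$ preserves them. Together with $A_j$, this element generates $A_{j+1}$.

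By induction we reach $A_r$, and the sheets give the required identification. The last claim follows from Lemma \ref{lem:24}.
\end{proof}

\subsection{Strips of height 24}
Fix a strip of height $24$ with $r$ columns, and identify it with $\{1,\dots,24\}\times\{1,\dots,r\}$ as in Lemma \ref{lem:diagonal}. The stabilizer of the strip in $H$ induces a group
$$
G\,\leq\,S_{24}\wr S_r.
$$
Let $P$ be the group of elements of $H$ that fix all points outside the strip. It is an anomaly free normal subgroup of $G$ containing $A_r$. Put
$$
N\,=\,\{x\in S_{24}\mid(x,x^{-1},1,\dots,1)\in P\}.
$$
As $A_r$ is 2-transitive, the same set is obtained from any ordered pair of columns.

\begin{Lem}\label{lem:strip}
The set $N$ is a level matched subgroup of $S_{24}$, and
$$
|G|\,\leq\,24!\cdot r!\cdot|N|^r.
$$
If $N=M_{23}$, then $M_{23}\wr A_r\leq P$ and $G\leq M_{23}\wr S_r$.
\end{Lem}
\begin{proof}
We omit trailing entries equal to $1$. The set $N$ is closed under products, because
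$$
(x,x^{-1},1)\,(y,1,y^{-1})\,(1,x,x^{-1})\,=\,(xy,1,(xy)^{-1}).
$$
So it is a subgroup.

Let $\beta=(\beta_1,\dots,\beta_r)$ lie in $G\cap S_{24}^r$. With $\sigma=(1\,2)(3\,4)$, the group $P$ contains
$$
\gamma\,=\,\beta\sigma\beta^{-1}\sigma\,=\,(\beta_1\beta_2^{-1},\ \beta_2\beta_1^{-1},\ \beta_3\beta_4^{-1},\ \beta_4\beta_3^{-1}).
$$
With $\tau=(1\,5)(6\,7)$, it also contains
$$
\gamma\tau\gamma^{-1}\tau\,=\,(\gamma_1,1,1,1,\gamma_1^{-1}).
$$
Hence $\beta_1\beta_2^{-1}\in N$. By symmetry, $\beta_j\beta_1^{-1}\in N$ for all $j$. So there are at most $24!\,|N|^{r-1}$ possibilities for $\beta$, which gives the bound on $|G|$.

Now let $x\in N$ have order $q$ and cycle lengths $\ell_i$. Lemma \ref{lem:level}, applied to $(x,x^{-1})$, gives
$$
2q\,h(x)\,\in\,\bbZ.
$$
To remove the factor $2$, consider the element
$$
g\,=\,(x,1,1,1,x^{-1})\cdot(1\,2)(3\,4)\,\in\,P
$$
of order $2q$. On the first two columns it has cycles of lengths $2\ell_i$. On the next two it has $24$ transpositions, and on the fifth it acts as $x^{-1}$. Using $\sum\ell_i=24$ and $\sum1/\ell_i=24-24\,h(x)$, we compute
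$$
h(g)\,=\,\left(\frac32+\frac{h(x)}2\right)+\frac32+h(x)\,=\,3+\frac32\,h(x).
$$
Since $g$ is level matched, $3q\,h(x)$ is an integer. Hence so is $q\,h(x)$.

Finally, assume $N=M_{23}$. The commutator of $(x,x^{-1},1)$ and $(y,1,y^{-1})$ is $([x,y],1,1)$. As $N$ is perfect, $P$ contains $N^r$, and hence $N\wr A_r$. Conversely, if $P$ contains $(x,1)$, then it contains $(1,x^{-1})$, so $x\in N$. Thus $N^r$ is the group generated by the elements of $P$ supported on a single column, and so it is normal in $G$. The group $M_{23}$ is its own normalizer in $S_{24}$, since it has trivial centralizer and no outer automorphisms. Therefore $G\leq N\wr S_r$.
\end{proof}

\subsection{The count}
Let $\Omega_1,\dots,\Omega_t$ be the strips of height $24$. Their union is invariant under $H$. Put
$$
R\,=\,r_1+\dots+r_t,\qquad m\,=\,n-24R.
$$

\begin{Lem}\label{lem:rest}
The pointwise stabilizer $H_1$ of $\Omega_1\cup\dots\cup\Omega_t$ has order at most
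$$
E(m)\,=\,38000^m\cdot m^{m/32},
$$
where $E(0)=1$.
\end{Lem}
\begin{proof}
The group $H_1$ moves at most $m/96$ big cells, so its action on big cells has order at most $m^{m/96}$. The kernel of this action induces a group of order at most $200^m$ on the small cells outside the giant cells. What remains is $H_1\cap K_1$.

The image of $H_1\cap K_1$ in $K_1/K_2$ meets $L$ in a subgroup of index at most $2^m$. This subgroup lies in the product of the factors $L_i$ of height $b_i\neq24$. By Lemma \ref{lem:diagonal} these heights are at least $48$. So the corresponding $r_i$ add up to at most $m/48$, and the product has order at most $m^{m/48}$. Lastly, $|H_1\cap K_2|\leq95^m$. Multiplying these bounds gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $N_i$ be the group attached to $\Omega_i$ in Lemma \ref{lem:strip}. By Proposition \ref{prop:local}, we have $|N_i|\leq\mu$. The elements of $H$ that stabilize each of the $t$ strips form a subgroup of index at most $t!$. So Lemmas \ref{lem:strip} and \ref{lem:rest} give
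\begin{equation}\label{eq:count}
|H|\,\leq\,t!\,(24!)^t\,\prod_{i=1}^t\left(r_i!\,|N_i|^{r_i}\right)\cdot E(m).
\end{equation}

For $a,b\geq200$ we have $a!\,b!\leq200!\,(a+b-200)!$. For $t\geq2$, it follows that
$$
\prod_ir_i!\,\leq\,(200!)^{t-1}\,(R-200(t-1))!\,\leq\,\frac{(200!)^{t-1}}{(200t-201)!}\,(R-1)!\,.
$$
The sequence $t!\,(24!)^t(200!)^{t-1}/(200t-201)!$ tends to zero. Let $c_1\geq24!$ be an upper bound for it. Then
$$
|H|\,\leq\,c_1\,R!\,\mu^R\,E(m)
$$
for all $t\geq0$, and $R!$ may be replaced by $(R-1)!$ when $t\geq2$.

Write $j=k-R$, so that $m=24j+e$. We treat three cases, and in each we bound $|H|$ by an absolute constant times $(k-1)!\,\mu^k$.

If $j\geq1$, then $R!\leq(k-1)!/(j-1)!$, and therefore
$$
\frac{|H|}{(k-1)!\,\mu^k}\,\leq\,c_1\,\frac{E(24j+23)}{(j-1)!}.
$$
The logarithm of the right-hand side is $-\frac14j\log j+O(j)$, so the right-hand side is bounded.

If $j=0$ and $t\geq2$, then $|H|\leq c_1E(23)\,(k-1)!\,\mu^k$.

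If $j=0$, $t=1$ and $|N_1|<\mu$, then \eqref{eq:count} gives
$$
\frac{|H|}{(k-1)!\,\mu^k}\,\leq\,24!\,E(23)\cdot k\left(1-\frac1\mu\right)^k,
$$
which is bounded as well.

Let $c\geq3$ be a common bound for the three cases. If $|H|>c\,(k-1)!\,\mu^k$, then $j=0$, $t=1$ and $|N_1|=\mu$. So $H$ has an invariant strip of height $24$ with $k$ columns. By Proposition \ref{prop:local}, we may renumber the sheets so that $N_1=M_{23}$. Lemma \ref{lem:strip} now gives
$$
M_{23}\wr A_k\,\leq\,H\,\leq\,W_k\times S_e.
$$
Both $H$ and $W_k$ consist of even permutations, so we may replace $S_e$ by $A_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $k>c$, and let $H$ be anomaly free of largest order. By (1), we have $|H|\geq k!\,\mu^k$, so (2) applies. Let $H_0$ be the image of $H$ in $A_e$.

The projection $H\to H_0$ has a section. This is clear if $H$ contains $W_k$. Otherwise $H/(M_{23}\wr A_k)$ is the graph of a homomorphism $\varepsilon:H_0\to\bbZ/2$, and $x\mapsto(\tau^{\varepsilon(x)},x)$ is a section for any transposition $\tau\in S_k$.

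Lemma \ref{lem:product}, applied to the image of the section, shows that $H_0$ is anomaly free. By (1), the group $W_k\times H_0$ is anomaly free, and it contains $H$. So it equals $H$. The claim now follows from (1) by comparing orders.
\end{proof}

Since string groups are anomaly free and $W_k$ is string, we also obtain a statement that does not mention double covers.

\begin{Cor}
For $k=1$ and for all $k>c$, the group $M_{23}\wr S_k$ is, up to conjugacy, the unique largest permutation group of degree $24k$ whose permutation representation admits a string structure.
\end{Cor}

\section{The basic 2-representations}
\begin{proof}[Proof of Theorem \ref{thm:basic}]
Let $J\leq\wt A_n$ be a subgroup on which $\omega_n$ vanishes, and let $H$ be its image in $A_n$. Either $J$ is the full preimage of $H$, or $J\cong H$ and $H$ is string. In both cases $H$ is anomaly free, and
$$
[\wt A_n:J]\,\geq\,\frac{n!}{2\,|H|},
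$$
with equality precisely for the full preimage. By Theorems \ref{thm:Ostrik} and \ref{thm:main} (3), the least dimension is $d_n$, and it is attained exactly when $J$ is the preimage of an $S_n$-conjugate of $W_k$. If $[\wt A_n:J]<\frac kc\,d_n$, then $|H|>c\,(k-1)!\,\mu^k$, and Theorem \ref{thm:main} (2) gives the last claim.

It remains to count. We first check that $W_k$ is its own normalizer in $S_n$. An element of the normalizer preserves the socle $M_{23}^k$ and permutes its factors. The $i$th block of $24$ points is determined by the $i$th factor: it consists of the $23$ points moved by that factor, together with the unique point fixed by the normalizer of that factor in $W_k$. So the element lies in $S_{24}\wr S_k$. Since $M_{23}$ is its own normalizer in $S_{24}$, it lies in $W_k$.

As $W_k\leq A_n$, the $S_n$-conjugates of $W_k$ fall into two $A_n$-conjugacy classes. In each class, the preimage $J\cong W_k\times\bbZ/2$ is its own normalizer in $\wt A_n$. As in the proof of Proposition \ref{prop:W}, and since $k\geq4$,
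$$
H^2(J;U(1))\,\cong\,H^2(S_k\times\bbZ/2;U(1))\,\cong\,\bbZ/2\times\bbZ/2.
$$
So each class contributes four 2-representations, and there are eight in total.
\end{proof}

The other faithful characters of $\pi_3(\bbS^0)$ replace $\omega_n$ by $u\,\omega_n$ with $u$ prime to $24$. These classes vanish on the same subgroups as $\omega_n$, so the proof applies to them unchanged.

\begin{Rem}
The number $24$ enters the answer twice. It is the height of a strip, because $24$ copies of the permutation representation are needed to cancel the string class. It is also the degree in which Proposition \ref{prop:local} is then posed. The group $M_{23}$ needs only $23$ points of each column, and the remaining point is there to cancel the anomaly of $S_k$. The three shapes of 2-power order in Lemma \ref{lem:shapes} are those of the symplectic automorphisms of $K3$ surfaces of orders $2$, $4$ and $8$ in \cite{Mukai}.
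\end{Rem}

\end{document}
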